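# Classification of the regular semi-rational solutions of the (2+1)-dimensional nonlocal multi-component Yajima–Oikawa system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Globally regular semi-rational solutions of the (2+1)-dimensional nonlocal multi-component Yajima–Oikawa system are classified. One $n\times n$ determinant assigns a smooth, explicitly bounded solution to every real polynomial of degree $n$ with zeros in the right half-plane and every contraction of size $\lceil n/2\rceil\times\lfloor n/2\rfloor$. Conversely, on a nondegenerate plane-wave background, every regular solution whose tau functions are exponential polynomials without a common factor has this form, with unique minimal data. The converse assumes neither a determinant structure nor the KP equation, and an explicit rational solution shows that the condition on common factors cannot be dropped. The family contains all regular solutions of the recent $6\times6$ block Gram construction. It also contains unpaired lumps, breathers and dark solitons, bound states of any order, and resonant collisions. Position shifts are obtained for any number of dark solitons.

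**Keywords:** nonlocal Yajima–Oikawa system; semi-rational solutions; matrix Riccati equation; integrable hierarchies.

## 1 Introduction

A short-wave packet exchanges energy efficiently with a long wave that travels at its group velocity. This mechanism occurs in plasmas and in water waves, and its basic integrable model is the Yajima–Oikawa (YO) system [1, 2]. The model has two-dimensional and multi-component versions [3, 4]. Their solitons, lumps and rogue waves have been obtained by reduction of the Kadomtsev–Petviashvili (KP) hierarchy [4, 5].

Nonlocal integrable equations have been studied intensively since the work of Ablowitz and Musslimani [6]. Yang [7] obtained one by requiring two components of a local system to be mirror images. Lu, Tian and Zhu [8] applied this idea to the YO system and arrived at

$$
\begin{aligned}
&\mathrm i(S_{\ell,t}+S_{\ell,y})-S_{\ell,xx}+LS_\ell=0,\qquad \ell=1,\dots,M,\\
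&L_t=2\sum_{\ell=1}^M\sigma_\ell\big(|S_\ell(x,y,t)|^2-|S_\ell(-x,y,t)|^2\big)_x ,
\end{aligned}\tag{1.1}
$$

where $\sigma_\ell=\pm1$ and $L$ is real and even in $x$.

Paired resonant collisions of lumps and dark solitons were studied in [8]. Lu, Tian, Xu, Yi and Zhu [9] then combined rational waves, breathers and dark solitons in a $6\times6$ block Gram determinant. They enforce the reflection by pairing each row with a mirror row, and their solutions are regular where the determinant does not vanish. This leaves open how to describe the globally regular solutions, and whether pairing produces all of them.

Several tools for these questions exist for local equations. Dubrovin, Malanyuk, Krichever and Makhankov [10] built multisoliton solutions of YO-type models from potentials of the time-dependent Schrödinger equation. Regularity conditions for such potentials were given in [11], and nonsingular matrix-exponential formulas in [12]. Resonant lump and lump-chain profiles of KP-I appear in [13, 14]. Krichever [15] characterized Jacobians by the existence of a single theta-functional solution of the Schrödinger equation. The present work makes three contributions.

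- The determinants of [9] need nonreal spectral parameters and produce waves in pairs. We give one formula without pairing or Cauchy denominators. It is regular for all admissible parameters and satisfies explicit uniform bounds (Theorem 1).

- The constructions in [8, 9] provide families of solutions. We prove a converse: under the hypotheses of Theorem 2, every regular semi-rational solution is given by our formula with exactly one minimal datum. The proof adapts Krichever's residue argument to exponential polynomials. It also uses the relation between spectral factorization and Riccati equations from control theory [16].

- Elastic scattering is established in [9] for the fundamental pairs. We obtain the shifts for any number of dark solitons and show that the spectral parameters alone do not determine them. We also describe bound states and resonant collisions whose spectral parameters are excluded in [9].

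Section 2 states the theorems, and Section 3 describes the dynamics. The proofs are given in Section 4, and Section 5 concludes.

## 2 Determinant representation and classification of the regular solutions

Fix real $h,k_\ell,\omega_\ell$ and complex $\rho_\ell$. As in [9], we consider solutions in Hirota form,

$$
L=h-2(\ln f)_{xx},\qquad S_\ell=\rho_\ell e^{\mathrm i\theta_\ell}\frac{g_\ell}{f},\qquad
\theta_\ell=k_\ell x+\omega_\ell y+(h-\omega_\ell+k_\ell^2)t. \tag{2.1}
$$

Put

$$
\Omega(z)=\sum_{\ell=1}^M\frac{2\mathrm i\sigma_\ell|\rho_\ell|^2k_\ell}{z^2+k_\ell^2},\qquad
\xi(z)=zx-\mathrm iz^2y+\Omega(z)(t-y).
$$

A *datum of order $n\ge1$* is a pair of $n\times n$ matrices $(A,R)$. The first is tridiagonal:

$$
A=\begin{pmatrix}a_1&a_2&&\\-a_2&0&\ddots&\\&\ddots&\ddots&a_n\\&&-a_n&0\end{pmatrix},\qquad a_1,\dots,a_n>0 .
$$

The second is Hermitian, has operator norm $\|R\|\le1$, and satisfies $R_{ij}=0$ for even $i+j$. Equivalently, $Z=(R_{2i-1,2j})$ is any complex $\lceil n/2\rceil\times\lfloor n/2\rfloor$ matrix with $\|Z\|\le1$.

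Write $P(z)=\det(z-A)=\prod_j(z-p_j)$. By the theorem of Wall and Schwarz [17], the map $A\mapsto P$ is a bijection onto the real monic polynomials of degree $n$ with all zeros in $\operatorname{Re}z>0$. A datum is *minimal* if no eigenvector $v$ of $A$ satisfies $Rv=v$. This is automatic when $\|Z\|<1$.

**Theorem 1.** *For any datum, let $E=e^{\xi(A)}$ and*

$$
\begin{aligned}
f&=\det\big[I-R+E^\dagger E\,(I+R)\big],\\
g_\ell&=\frac{1}{P(\mathrm ik_\ell)}\det\big[(\mathrm ik_\ell+A^{T})(I-R)+E^\dagger E\,(\mathrm ik_\ell-A)(I+R)\big].
\end{aligned}\tag{2.2}
$$

*Then $f>0$ on $\mathbb R^3$, and (2.1) solves (1.1) with $L$ even in $x$. With $a_2=0$ when $n=1$, the solution satisfies*

$$
-2a_1^2-4a_1a_2\le L-h\le 2a_2^2,\qquad
|S_\ell|\le|\rho_\ell|\Big[1+\Big(a_1\sum_j\frac{\operatorname{Re}p_j}{|p_j-\mathrm ik_\ell|^2}\Big)^{1/2}\Big]. \tag{2.3}
$$

For the converse, an *exponential polynomial* means a finite sum of terms $c(y,t)x^je^{\gamma x}$ with $j\ge0$, $\gamma\in\mathbb C$, and $c:\mathbb R^2\to\mathbb C$ real-analytic. We call a solution (2.1) *regular semi-rational* if $f$ and $g_\ell$ are exponential polynomials and $f$ is real and nowhere zero on $\mathbb R^3$. We use two conditions.

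**(B) Plane-wave background.** Order the terms lexicographically by $(\operatorname{Re}\gamma,j,\operatorname{Im}\gamma)$. The highest term of each $g_\ell$ is a nonzero constant times that of $f$, and the same holds after $x\mapsto-x$.

**(C) Lowest terms.** The functions $f$, $g_1(\pm x),\dots,g_M(\pm x)$ have no common factor other than $c(y,t)e^{\gamma x}$. Here quotients of analytic functions are allowed as coefficients.

Condition (B) holds whenever $g_\ell/f$ tends to nonzero constants as $x\to\pm\infty$, because a nonzero trigonometric sum cannot tend to zero. It also admits breathers that are periodic in $x$.

Independently of these conditions, we say that a solution has *Gram form* if $f=\det m(\infty)$ and $g_\ell=\det m(\mathrm ik_\ell)$, where

$$
m_{ij}(z)=c_{ij}+\mathcal A_i\bar{\mathcal A}_j\left[\frac{z-p}{z+q}\,\frac{e^{\xi(p)+\overline{\xi(\bar q)}}}{p+q}\right]. \tag{2.4}
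$$

Here $(c_{ij})$ is a constant Hermitian matrix. Each $\mathcal A_i$ is a finite linear combination of $p$-derivatives of order $\ge0$, evaluated at points off the imaginary axis. The functional $\bar{\mathcal A}_j$ acts on $q$ with conjugated coefficients and points, and all values of $p+q$ are nonzero. The solutions of [9, Theorem 1] have this form; see Section 4.2 there.

**Theorem 2.** *Let (2.1) be a regular semi-rational solution of (1.1) with $L\not\equiv h$. Suppose that either*

*(a) the $2M$ numbers $\pm k_\ell$ are distinct, all $\rho_\ell\neq0$, and (B) and (C) hold; or*

*(b) the solution has Gram form.*

*Then it is the solution of Theorem 1 for exactly one minimal datum $(A,R)$, with each amplitude $\rho_\ell$ multiplied by a suitable nonzero constant. In case (b) these constants have modulus one, and every zero of $P$ equals $p$ or $-\bar p$ for an evaluation point $p$ in (2.4).*

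**Remark.** By case (b), Theorem 1 contains every globally regular solution of [9]. The inclusion is strict. The entries in [9] have denominators $p-\bar p$, so the corresponding $P$ has no real zero, and in particular $n$ is even.

Even when $P$ has $2m$ simple nonreal zeros, the matrices with $\|Z\|<1$ give $2m^2$ real parameters of distinct solutions. The dark-soliton and breather blocks of [9] with distinct spectral parameters carry $N_3+2N_2=m$ real phase parameters.

Section 4.7 shows that neither (C) nor the distinctness of the wave numbers can be removed from case (a).

## 3 Dynamic behaviors of the regular semi-rational solutions

We begin with the orders $n=1,2$, summarized in Table 1, and then treat arbitrary $n$. The number $M$ is arbitrary throughout. Profiles of these types are familiar for local equations [10, 13, 14]. Here they solve the nonlocal system without requiring a mirror partner.

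**Table 1.** Solutions of orders one and two.

| $n$ | Zeros of $P$ | $Z$ | Solution type |
|---|---|---|---|
| 1 | $a_1$ | none | one dark soliton on $x=0$ |
| 2 | $\alpha\pm\mathrm i\beta$ | $-1<Z<1$ | two dark solitons, crossing or joined by a breather segment |
| 2 | $\alpha\pm\mathrm i\beta$ | $1$ | one breather, periodic in $x$ |
| 2 | $\alpha\pm\delta$ | $-1<Z<1$ | bound state of two dark solitons |
| 2 | $\alpha\pm\delta$ | $1$ | one breather along $x=0$ |
| 2 | $\alpha,\alpha$ | $-1<Z<1$ | two dark solitons in resonance with a rational wave |
| 2 | $\alpha,\alpha$ | $1$ | one lump or line rogue wave |

### 3.1 Dynamic behaviors of the fundamental solutions

For $n=1$ we have $R=0$, and Theorem 1 gives

$$
L=h-2a_1^2\operatorname{sech}^2a_1x,\qquad S_\ell=\rho_\ell e^{\mathrm i\theta_\ell}\,\frac{\mathrm ik_\ell-a_1\tanh a_1x}{\mathrm ik_\ell-a_1}.
$$

For $n=2$, put $a_1=2\alpha$, $a_2=c$, $\delta^2=\alpha^2-c^2$, and

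$$
\eta=-2\alpha\big[(1-\kappa)y+\kappa t\big],\qquad \kappa=\sum_{\ell=1}^M\frac{2\sigma_\ell|\rho_\ell|^2k_\ell}{|P(\mathrm ik_\ell)|^2}.
$$

Since $(A-\alpha)^2=\delta^2$, we have, up to a scalar phase,

$$
E=e^{\alpha x}\big[\cosh\delta(x+\mathrm i\eta)+\delta^{-1}(A-\alpha)\sinh\delta(x+\mathrm i\eta)\big].
$$

Expansion of the determinant gives $f=(1-|Z|^2)(1+e^{4\alpha x})+\operatorname{tr}[(I+R)^2E^\dagger E]$. Hence $f=2e^{2\alpha x}\hat f$, where

$$
\begin{aligned}
\hat f={}&(1-|Z|^2)\cosh2\alpha x+(1+|Z|^2)\frac{\alpha^2\cosh2\delta x-c^2\cos2\delta\eta}{\delta^2}\\
&+2\alpha c\operatorname{Re}Z\,\frac{\cosh2\delta x-\cos2\delta\eta}{\delta^2}+2c\operatorname{Im}Z\,\frac{\sin2\delta\eta}{\delta}.
\end{aligned}\tag{3.1}
$$

We describe the real values $Z=\tanh(\mu/2)$.

**Dark solitons joined by a breather.** For $\delta=\mathrm i\beta$ with $\beta>0$, put $\vartheta=\mu+\operatorname{artanh}(\alpha/c)$. Then

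$$
\hat f\propto\beta\cosh2\alpha x+c\cosh\vartheta\cosh2\beta\eta-\alpha\sinh\vartheta\cos2\beta x .
$$

The four soliton arms approach the lines $2\alpha|x|=2\beta|\eta|+\ln(c\cosh\vartheta/\beta)$. The fundamental dark-soliton pair of [9] is the single value $\vartheta=0$, at which the shift is smallest. For large $\vartheta$, two V-shaped solitons are joined by a breather segment of length about $\vartheta/\alpha$. The limit $\vartheta\to\infty$ leaves one breather.

**Bound states.** For $\delta>0$, put $\vartheta=\mu+\operatorname{artanh}(c/\alpha)$. Then

$$
\hat f\propto\delta\cosh2\alpha x+\alpha\cosh\vartheta\cosh2\delta x-c\sinh\vartheta\cos2\delta\eta .
$$

The solution is localized in $x$ and periodic in $\eta$. It is stationary at $\vartheta=0$ and becomes one breather on the mirror line as $\vartheta\to\infty$.

**Lumps and line rogue waves.** For $\delta=0$,

$$
\hat f\propto\cosh2\alpha x+\cosh\mu+2\alpha^2e^{\mu}(x^2+\eta^2).
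$$

As $|\eta|\to\infty$, two dark solitons separate logarithmically along $2\alpha|x|=\mu+\ln(4\alpha^2\eta^2)$. For large $\mu$, a rational wave lies between them near $\eta=0$. At $Z=1$ only this wave remains, and $\hat f\propto x^2+\eta^2+1/(4\alpha^2)$. It is a single lump if $\kappa\ne1$ and a single line rogue wave if $\kappa=1$. It attains both bounds on $L$ in (2.3).

### 3.2 Dynamic behaviors of any number of dark solitons

Let $\|Z\|<1$, and let the $p_j$ be distinct. Choose eigenvectors $Av_j=p_jv_j$ with first component $(2a_1)^{-1/2}$. The identity $A+A^T=\operatorname{diag}(2a_1,0,\dots,0)$ gives $v_i^\dagger v_j=1/(\bar p_i+p_j)$. With $\xi_j=\xi(p_j)$, we obtain

$$
f\propto\det\Big(C_{ij}+\frac{e^{\bar\xi_i+\xi_j}}{\bar p_i+p_j}\Big),\qquad C_{ij}=v_i^\dagger(I-R)(I+R)^{-1}v_j ,
$$

where $C$ is positive definite. Up to a constant phase, $g_\ell$ results from multiplying each exponential by $(\mathrm ik_\ell-p_j)/(\mathrm ik_\ell+\bar p_i)$.

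Suppose that the velocities $\nu_j=-\operatorname{Re}\Omega(p_j)/\operatorname{Re}p_j$ are distinct. Let $t\to\pm\infty$ with $y$ and $x-\nu_jt$ fixed. Then $\operatorname{Re}\xi_i\to+\infty$ on the index set $I_j^\pm=\{i:\pm(\nu_j-\nu_i)>0\}$, and $\operatorname{Re}\xi_i\to-\infty$ on $I_j^\mp$.

Divide the rows and columns in $I_j^\pm$ by their exponentials. In the limit, the $I_j^\pm$ block is a Cauchy matrix and the $I_j^\mp$ block is the principal submatrix $C[I_j^\mp]$. The two blocks are coupled only through row and column $j$. Taking the Schur complement gives

$$
L\simeq h-2(\operatorname{Re}p_j)^2\operatorname{sech}^2(\operatorname{Re}\xi_j+\Delta_j^\pm),
$$

$$
|S_\ell|^2\simeq|\rho_\ell|^2\Big[1-\frac{(\operatorname{Re}p_j)^2}{|p_j-\mathrm ik_\ell|^2}\operatorname{sech}^2(\operatorname{Re}\xi_j+\Delta_j^\pm)\Big],
$$

where

$$
e^{2\Delta_j^\pm}=\frac1{2\operatorname{Re}p_j}\,\frac{\det C[I_j^\mp]}{\det C[I_j^\mp\cup\{j\}]}\prod_{i\in I_j^\pm}\Big|\frac{p_j-p_i}{p_j+\bar p_i}\Big|^2 .
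$$

Thus all $n$ solitons recover their depths, widths and velocities. The ratio of minors makes the shift $\Delta_j^+-\Delta_j^-$ depend on $Z$. For diagonal $C$, it cancels and the usual sum of pairwise shifts remains.

### 3.3 Dynamic behaviors of higher-order bound states and rational waves

Let $\|Z\|<1$, and let all $p_j$ be real and distinct. Then $E=e^{xA}E_0(y,t)$, where $E_0^{\pm1}$ are bounded and quasi-periodic. The matrix $X$ of Section 4.1 equals $[I+E(I+R)(I-R)^{-1}E^\dagger]^{-1}$, so it is $O(e^{-2x\min p_j})$ as $x\to+\infty$. By (4.5) and the reflection symmetry,

$$
|L-h|+\big||S_\ell|-|\rho_\ell|\big|=O(e^{-2|x|\min p_j})
$$

uniformly in $y$ and $t$. These solutions are quasi-periodic bound states of order $n$.

Next let $P=(z-\alpha)^{2m}$, and let $Z$ be unitary. Then $R^2=I$, and $I-X$ is the orthogonal projection onto the range of $E(I+R)$. Since $E$ is a scalar times a polynomial matrix, $L$ and $e^{-\mathrm i\theta_\ell}S_\ell$ are rational in $x,y,t$. One real spectral parameter therefore carries a family of rational waves with $m^2$ real parameters.

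## 4 Derivation of the solutions and of their classification

We use the independent variables $x$, $y$ and $s=t-y$, and write $\partial=\partial_x$. Put

$$
u=L-h,\qquad e_\ell=e^{\mathrm ik_\ell x+\mathrm ik_\ell^2y},\qquad \psi_\ell=e_\ell\,e^{-\mathrm i\theta_\ell}S_\ell .
$$

Extend the index range by $\psi_{M+\ell}(x)=\psi_\ell(-x)$, $\sigma_{M+\ell}=-\sigma_\ell$, $k_{M+\ell}=-k_\ell$ and $\rho_{M+\ell}=\rho_\ell$. Then (1.1) reads

$$
\mathcal H\psi_\ell=0,\qquad u_s=2\sum_{\ell=1}^{2M}\sigma_\ell(|\psi_\ell|^2)_x,\qquad \mathcal H=\mathrm i\partial_y-\partial^2+u, \tag{4.1}
$$

and $\Omega(z)=\sum_{\ell=1}^{2M}\sigma_\ell|\rho_\ell|^2/(z-\mathrm ik_\ell)$.

Let $\mathcal H^\circ=\mathrm i\partial_y-\partial^2$ and $\mathcal H_z=\mathcal H-2z\partial$. Thus $e^{zx-\mathrm iz^2y}w$ is annihilated by $\mathcal H$ exactly when $\mathcal H_zw=0$. For operators, $\dagger$ denotes the formal Hermitian adjoint.

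### 4.1 Riccati equations and tau functions

Let $b=(\sqrt{2a_1},0,\dots,0)^T$ and $J=\operatorname{diag}(1,-1,1,\dots)$. Then

$$
A+A^T=bb^T=:G,\qquad JAJ=A^T,\qquad Jb=b,\qquad JRJ=-R, \tag{4.2}
$$

and $b,Ab,\dots,A^{n-1}b$ form a basis.

Put $U=(E^\dagger)^{-1}(I-R)$ and $V=E(I+R)$. Since $U^\dagger V=I-R^2\ge0$, and $U,V$ have no common null vector,

$$
(U+V)^\dagger(U+V)=U^\dagger U+V^\dagger V+2(I-R^2)>0 .
$$

Hence $f=\det E^\dagger\det(U+V)$ never vanishes. For $\|R\|<1$ we have $f=\det(I+R)\det[(I-R)(I+R)^{-1}+E^\dagger E]>0$. Continuity gives $f>0$ for $\|R\|\le1$.

Define $X=U(U+V)^{-1}$. Then $(U+V)^\dagger X(U+V)=U^\dagger U+I-R^2$, and the same holds with $I-X$ and $V$ in place of $X$ and $U$. So $X$ is Hermitian and $0\le X\le I$. At the origin, $X=(I-R)/2$. Differentiation gives

$$
X_x=\Phi_A(X),\qquad X_y=\Phi_{-\mathrm iA^2}(X),\qquad X_s=\Phi_{\Omega(A)}(X), \tag{4.3}
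$$

where

$$
\Phi_B(X)=-XB(I-X)-(I-X)B^\dagger X. \tag{4.4}
$$

These three vector fields commute, because they are induced by commuting linear flows of $(U,V)$.

Put $r=b^TX$. Jacobi's formula gives $(\ln f)_x=b^Tb-rb$. Together with the rank-one determinant formula, this yields

$$
u=2b^T\Phi_A(X)b=2r_xb,\qquad \frac{g_\ell}f=w(\mathrm ik_\ell),\qquad w(z)=1+r(z-A)^{-1}b . \tag{4.5}
$$

*Short-wave equation.* For any row vector $r$,

$$
\mathcal H_zw=(\mathrm ir_y-r_{xx}-2r_xA+ur)(z-A)^{-1}b+u-2r_xb . \tag{4.6}
$$

The equation $X_x=\Phi_A(X)$ can be written in two ways:

$$
X_x=-XA-(A^T-XG)X=-X(A-GX)-A^TX.
$$

Using these and $AG-GA^T=A^2-(A^T)^2$, we get

$$
\begin{aligned}
X_{xx}+2X_xA-2X_xGX&=X_x(A-GX)-(A^T-XG)X_x\\
&=-XA^2+(A^T)^2X+X(AG-GA^T)X\\
&=\mathrm i\,\Phi_{-\mathrm iA^2}(X).
\end{aligned}\tag{4.7}
$$

Multiplication by $b^T$ on the left shows that (4.6) vanishes.

*Long-wave equation.* For real $k$ and $B=(A-\mathrm ik)^{-1}$, we have $B+B^\dagger=BGB^\dagger$ and $w(\mathrm ik)=1-rBb$. Therefore

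$$
b^T\Phi_B(X)=-rB-w(\mathrm ik)\,b^TB^\dagger X,\qquad b^T\Phi_B(X)b=|w(\mathrm ik)|^2-1 . \tag{4.8}
$$

Since $\Phi_B$ is real-linear in $B$, it follows that $u_s=2\sum_{\ell=1}^{2M}\sigma_\ell|\rho_\ell|^2(|w(\mathrm ik_\ell)|^2)_x$.

### 4.2 Spatial-reflection condition and bounds

Put $\hat X(x)=I-JX(-x)J$. The map $X\mapsto I-JXJ$ sends the field $\Phi_B$ to $\Phi_{-JB^\dagger J}$. By (4.2), it reverses the first flow in (4.3) and preserves the other two. Thus $\hat X$ solves (4.3). It agrees with $X$ at the origin, so $\hat X=X$.

Let $K=Pw$, which is a monic polynomial of degree $n$ in $z$. From $z+A=z-A^T+bb^T$ we obtain

$$
(z-A^T)^{-1}b=\beta(z)(z+A)^{-1}b,\qquad \beta(z)=1+b^T(z-A^T)^{-1}b=(-1)^n\frac{P(-z)}{P(z)} .
$$

The function $w$ formed with $\hat X$ is therefore

$$
1+b^T\big(I-X(-x)\big)(z-A^T)^{-1}b=\beta(z)\,w(-x,-z).
$$

Hence the polynomial formed with $\hat X$ is

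$$
\hat K(x,z)=(-1)^nK(-x,-z). \tag{4.9}
$$

Now $\hat X=X$ implies that $u$ is even and that $|w(x,-\mathrm ik)|=|w(-x,\mathrm ik)|$. This proves (1.1).

For the bounds, (4.5) gives

$$
u=-8a_1^2X_{11}(1-X_{11})+8a_1a_2\operatorname{Re}X_{12}.
$$

The inequality $X^2\le X$ gives $|X_{12}|^2\le X_{11}(1-X_{11})\le\frac14$, and both bounds on $L$ follow. With $B$ as in (4.8),

$$
w(\mathrm ik)=\tfrac12\big(1+\beta(\mathrm ik)\big)-b^T\big(X-\tfrac12\big)Bb .
$$

Here $|\beta(\mathrm ik)|=1$, $\|X-\frac12\|\le\frac12$ and $|Bb|^2=2\operatorname{Re}\operatorname{tr}B$. This gives the bound on $S_\ell$ and completes the proof of Theorem 1. ∎

### 4.3 Exponential polynomials

We turn to Theorem 2. Let $\mathbb F$ be the quotient field of the analytic functions of $(y,s)\in\mathbb R^2$. Let $\Gamma\subset\mathbb C$ be a finitely generated additive group, closed under conjugation, that contains the numbers $\mathrm ik_\ell$ and all frequencies $\gamma$ under consideration. The ring

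$$
\mathcal R=\mathbb F[x][e^{\gamma x}:\gamma\in\Gamma]
$$

is a polynomial ring over a Laurent polynomial ring, so it has unique factorization. Let $\mathcal F$ be its quotient field. The *degree* of a quotient is the $x$-degree of its numerator minus that of its denominator.

**(F1)** *No nonzero proper ideal of $\mathcal R$ is stable under $\partial$.*

Indeed, a suitable product of operators $\partial-\gamma$ turns any nonzero element into a unit. It follows that no prime $\pi$ divides $\pi_x$. Also, if $F\in\mathcal F$ and $F_x=0$, then the denominators of $F$ form a stable ideal. Hence $F\in\mathcal R$, and so $F\in\mathbb F$.

A *monomial order* is a total order on the monomials $x^je^{\gamma x}$, $(j,\gamma)\in\mathbb Z\times\Gamma$, that is compatible with multiplication and has $x\succ1$. Leading monomials extend multiplicatively to $\mathcal F$, and we compare elements through them, with $0$ smallest. If $F\preceq1$, let $\langle F\rangle\in\mathbb F$ be defined by $F-\langle F\rangle\prec1$.

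We use three kinds of order. A *degree order* compares $j$ first, and a *frequency order* compares $\gamma$ first. The two *background orders* compare $(\pm\operatorname{Re}\gamma,j,\pm\operatorname{Im}\gamma)$ lexicographically. The next three facts hold for every monomial order.

**(F2)** *We have $F_x,F_y,F_s\preceq F$. If the leading monomial of $F$ has frequency $\gamma$, then $F_x/F-\gamma\prec1$.*

This is clear in $\mathcal R$ and passes to quotients by logarithmic differentiation. In particular, $u\prec1$, and $F_x$ has the same leading monomial as $F$ when $\gamma\ne0$. Moreover, $F_x/F\in\mathbb F$ forces $F\in\mathbb Fe^{\gamma x}$. Since $u$ is even, $f(-x)/f(x)$ is therefore a unit, and all $2M$ functions $\psi_\ell$ lie in $f^{-1}\mathcal R$.

**(F3)** *If $F_x\prec1$, then $F\preceq1$.*

Remove leading terms $cx^j$ with $j\ge0$ one at a time. This gives $F=p+\tilde F$ with $p\in\mathbb F[x]$, where either $\tilde F\prec1$ or the leading frequency of $\tilde F$ is nonzero. In the second case, the leading terms of $p_x$ and $\tilde F_x$ cannot cancel. In both cases we conclude that $p_x=0$ and $\tilde F\prec1$.

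**(F4)** *Suppose that $\mathcal K_1\mathcal K_2=Q(\partial)$ with $Q\in\mathbb F[z]$, where the $\mathcal K_i$ are differential operators over $\mathcal F$ with leading coefficients $\pm1$. Then all their coefficients are $\preceq1$, and $Q=\langle\mathcal K_1\rangle\langle\mathcal K_2\rangle$.*

Let $\mu_i\succeq1$ be the largest leading monomial among the coefficients of $\mathcal K_i$. Up to smaller terms, $\mathcal K_i=\mu_iq_i(\partial)$ with $0\ne q_i\in\mathbb F[z]$. Up to smaller terms, the product is $\mu_1\mu_2\,q_1(\partial+\gamma)q_2(\partial)$, where $\gamma$ is the frequency of $\mu_2$. Hence $\mu_1\mu_2=1$, and so $\mu_1=\mu_2=1$.

**(F5)** *Suppose that $\sum_{j\le N}c_j\partial^j$, with $c_j\in\mathcal F$, commutes with $\mathcal H^\circ$, and that no $c_j$ is a polynomial of degree one in $x$. Then every $c_j$ depends only on $s$.*

Commutation means $2c_{j-1,x}=\mathrm ic_{j,y}-c_{j,xx}$. If $c_j\in\mathbb F$, then $c_{j-1}\in\frac{\mathrm i}2c_{j,y}x+\mathbb F$. Thus $c_{j,y}=0$ and $c_{j-1}\in\mathbb F$, and descending induction applies.

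We also need Laurent expansions at a prime $\pi$, with residue field $\Bbbk$. The Taylor map

$$
F\mapsto\sum_{j\ge0}(\partial^jF\bmod\pi)\,\frac{\tau^j}{j!}
$$

sends $\pi$ to a series of order exactly one, by (F1). It therefore identifies the completion of $\mathcal F$ at $\pi$ with $\Bbbk((\tau))$, and $\partial$ with $\partial_\tau$. The derivation $\partial_y$ extends by continuity and commutes with $\partial_\tau$. Hence it preserves $\Bbbk$, and $\tau_y\in\Bbbk$. The *residue* is the coefficient of $\tau^{-1}$.

**Lemma 1.** *Let $f$ be squarefree. If $F\in f^{-2}\mathcal R$ has zero residue at every prime factor of $f$, then $F=W_x$ for some $W\in f^{-1}\mathcal R$.*

*Proof.* At each $\pi\mid f$, choose $W_\pi\in\Bbbk\tau^{-1}$ such that $F-\partial W_\pi$ has no pole. Let $\mathcal I$ consist of those $a\in\mathcal R$ for which some $W\in f^{-1}\mathcal R$ has the same polar part as $aW_\pi$ at every $\pi\mid f$. This is an ideal, and it contains $f$.

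For such $a$ and $W$, the function $W_x-aF$ has the same polar parts as $a_xW_\pi$. These poles are simple, so $W_x-aF\in f^{-1}\mathcal R$ and $a_x\in\mathcal I$. By (F1), $1\in\mathcal I$. For the corresponding $W$ we have $F-W_x\in\mathcal R$, and every element of $\mathcal R$ has an antiderivative in $\mathcal R$. ∎

### 4.4 Polynomial wave functions

Call $K\in\mathcal F[z]$ *primitive* if its coordinates in an $\mathbb F$-basis of $\mathcal F$ have no common factor in $\mathbb F[z]$. By Bézout's identity, a primitive $K$ has the property

$$
d\in\mathbb F((z^{-1})),\quad dK\in\mathcal F[z]\quad\Longrightarrow\quad d\in\mathbb F[z]. \tag{4.10}
$$

**Lemma 2.** *Under either hypothesis of Theorem 2, there is a monic primitive polynomial $K$ with $\mathcal H_zK=0$ whose coefficients lie in $f^{-1}\mathcal R$ and have degree $\le0$. Every polynomial solution with coefficients in $\mathcal F$ of degree $\le0$ equals $dK$ for some $d\in\mathbb F[z]$.*

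*Proof.* Steps 1–3 treat case (a).

*Step 1: the poles.* Let $\pi$ divide $f$ with multiplicity $m$, so that $u=2m\tau^{-2}+u_0+u_1\tau+\cdots$. By (C), some $\psi_\ell$ has a pole of order exactly $m$. The leading term of $\mathcal H\psi_\ell=0$ gives $m(m+1)=2m$. Thus $m=1$, and $f$ is squarefree.

The following local computation is that of [15, Lemmas 2.1 and 2.2]. Write a dot for $\mathrm i\partial_y$, and put $\nu=\dot\tau$. For $F=F_{-1}\tau^{-1}+F_0+F_1\tau+\cdots$, we find $\mathcal HF=C_2\tau^{-2}+C_1\tau^{-1}+C_0+\cdots$, with

$$
\begin{aligned}
C_2&=2F_0-\nu F_{-1},\\
C_1&=\dot F_{-1}+u_0F_{-1}+2F_1,\\
C_0&=\dot F_0+\nu F_1+u_0F_0+u_1F_{-1}.
\end{aligned}
$$

Consequently

$$
\dot C_2+u_0C_2+\nu C_1-2C_0=-(\dot\nu+2u_1)F_{-1}.
$$

Taking $F=\psi_\ell$ gives $\dot\nu+2u_1=0$. Now suppose that $C_1=0$ and $2W_x=\mathcal HF$. Then $W_{-1}=-C_2/2$ and $W_1=C_0/2$. The residue of $\mathcal HW$ is therefore $-\frac12(\dot C_2+u_0C_2-2C_0)=0$.

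*Step 2: a formal solution.* The equation $\mathcal H_zw=0$ for $w=\sum_{j\ge0}w_jz^{-j}$, $w_0=1$, means

$$
2w_{j+1,x}=\mathcal Hw_j.
$$

The function $\mathcal H1=u$ has no residues. By Step 1 and Lemma 1, the recursion can be solved in $f^{-1}\mathcal R$ with any choice of integration constants. Fix a degree order. By (F2) and (F3), we can choose the constants so that $w_j\prec1$ for all $j\ge1$.

In any frequency order, (F2) shows by induction that the leading frequency of $w_j$ is $\le0$. Apply this to the lexicographic orders on $\Gamma\cong\mathbb Z^N$ that begin with plus or minus one coordinate. It follows that the frequencies of $fw_j$ lie in the smallest coordinate box containing those of $f$. The degrees are also bounded, so the $w_j$ span a finite-dimensional $\mathbb F$-space $\mathcal V$.

*Step 3: a polynomial solution.* Write $w=\sum_i\phi_iW_i$ as a finite sum, with $W_i\in\mathcal V\otimes\mathbb F(z)$ and with $\phi_i\in\mathbb F((z^{-1}))$ linearly independent over $\mathbb F(z)$. Let $\mathcal W\neq0$ be the $\mathbb F(z)$-span of the $W_i$. Reducing

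$$
0=\mathcal H_zw=\sum_i\phi_i\,\mathcal H_zW_i+\sum_i\dot\phi_iW_i
$$

modulo $\mathcal W$ shows that $\mathcal H_z\mathcal W\subset\mathcal W$.

Use the degree order, now with coefficients in $\mathbb F(z)$. The elements of $\mathcal W$ with the least leading monomial form, together with $0$, a line. By (F2), $\mathcal H_z$ preserves this line. Choose on it a primitive polynomial $K=K_0z^n+\cdots+K_n$ with $K_j\in\mathcal V$ and $K_0\ne0$. Then $\mathcal H_zK=\lambda K$, and (4.10) shows that $\lambda$ is a polynomial, of degree at most one.

The coefficient of $z^{n+1}$ gives $K_{0,x}/K_0\in\mathbb F$, so $K_0\in\mathbb Fe^{\gamma x}$. The box condition forces $\gamma=0$, and we normalize $K_0=1$. Applying $\langle\cdot\rangle$ gives $\mathrm i\langle K\rangle_y=\lambda\langle K\rangle$. Since $\langle K\rangle$ is monic, $\lambda=0$.

*Step 4: case (b).* Put $\varphi_i=\mathcal A_ie^{\xi(p)}$, $m=m(\infty)$ and $a=m^{-1}\varphi$. Then $m_x=\varphi\varphi^\dagger$ and $m(z)=m-\varphi\,(z+\partial)^{-1}\varphi^\dagger$. Hence $w_G=\det m(z)/f$ is the symbol of

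$$
T=1-\sum_ia_i\partial^{-1}\bar\varphi_i .
$$

The standard bilinear identity for Gram determinants [5, 9] is

$$
(\mathrm iD_y-D_x^2-2zD_x)\det m(z)\cdot f=0,
$$

and it says that $\mathcal H_zw_G=0$. The identities $aa^\dagger=-(m^{-1})_x$ and $\partial^{-1}F_x\partial^{-1}=F\partial^{-1}-\partial^{-1}F$ give $T^\dagger T=1$.

Choose a monic polynomial $P_G$, with zeros at the points $-\bar p$, such that $K_G=w_GP_G$ is a polynomial. The operator $\mathcal K_G=TP_G(\partial)$ satisfies

$$
\mathcal K_G^\dagger\mathcal K_G=P_G(\partial)^\dagger P_G(\partial). \tag{4.11}
$$

By (F4), its coefficients are $\preceq1$ in every order. Write $K_G=d_GK$, with $d_G\in\mathbb F[z]$ and with $K$ monic and primitive. Then $\mathcal H_zK=\lambda K$ for a scalar $\lambda$, and $\lambda=0$ as in Step 3.

*Step 5: uniqueness.* Let $F_0z^j+F_1z^{j-1}+\cdots$ be a series solution with coefficients of degree $\le0$. Then $F_0\in\mathbb F$, and

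$$
F_1\in\tfrac12\dot F_0x-F_0f_x/f+\mathbb F.
$$

The degree condition gives $\dot F_0=0$. We may therefore subtract $F_0z^{j-n}K$ and repeat. The solution is thus a scalar series times $K$, and (4.10) finishes the proof. ∎

### 4.5 Spectral polynomial and time dependence

Let $n$ be the degree of $K$ in $z$. Since $u\ne0$, we have $n\ge1$. Let $\mathcal K=\sum_jK_j\partial^{n-j}$. The equation $\mathcal H_zK=0$ means $\mathcal H\mathcal K=\mathcal K\mathcal H^\circ$. As $u$ is real, we also have $\mathcal K^\dagger\mathcal H=\mathcal H^\circ\mathcal K^\dagger$. So $\mathcal K^\dagger\mathcal K$ commutes with $\mathcal H^\circ$ and has coefficients of degree $\le0$. By (F5),

$$
\mathcal K^\dagger\mathcal K=Q(\partial), \tag{4.12}
$$

where the coefficients of $Q$ depend only on $s$. By (F4), the coefficients of $\mathcal K$ and $\mathcal K^\dagger$ are $\preceq1$ in every order.

Since $u$ is even, uniqueness in Lemma 2 gives

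$$
K(-x,-z)=(-1)^nK(x,z). \tag{4.13}
$$

Hence $Q$ is even. Being self-adjoint, it then has real coefficients.

**Lemma 3.** *For every real $k$, the element $Q(\mathrm ik)\in\mathbb F$ is nonzero.*

*Proof.* Fix $(y,s)$ away from the zeros of the finitely many denominators from $\mathbb F$ that occur in $fK$. Since $f\neq0$, the coefficients of $\mathcal K$ are smooth on the whole $x$-axis. For test functions, $\int|\mathcal K\phi|^2=\int\bar\phi\,Q(\partial)\phi$. So $Q\ge0$ on the imaginary axis, and any zero $\mathrm ik$ is at least double.

At such a zero, take $\phi=\chi(\varepsilon x)e^{\mathrm ikx}$, where $\chi$ is a cutoff equal to $1$ near $0$. The integral is $O(\varepsilon)$. Letting $\varepsilon\to0$ gives $\mathcal Ke^{\mathrm ikx}=0$. Thus $Q(\mathrm ik)\equiv0$ would imply $K(\mathrm ik)\equiv0$, which contradicts primitivity. ∎

**Lemma 4.** *The polynomial $Q$ is independent of $s$, and $\psi_\ell=c_\ell e_\ell K(\mathrm ik_\ell)$ with constants $c_\ell$. Moreover,*

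$$
\mathcal K_s=\mathcal N\mathcal K-\mathcal K\Lambda(\partial), \tag{4.14}
$$

*where*

$$
\mathcal N=\sum_{\ell=1}^{2M}\sigma_\ell\psi_\ell\partial^{-1}\bar\psi_\ell,\qquad
\Lambda(z)=\sum_{\ell=1}^{2M}\frac{\sigma_\ell|c_\ell|^2Q(\mathrm ik_\ell)}{z-\mathrm ik_\ell}.
$$

*Proof.* We first show that $\mathcal K^\dagger\psi_\ell=d_\ell e_\ell$ with $d_\ell\in\mathbb F$.

In case (b), (4.11) gives $d_G^\dagger Qd_G=P_G^\dagger P_G$, so $d_G$ has constant coefficients. The stated form of $\psi_\ell$ then holds for $\ell\le M$, with $c_\ell=\rho_\ell d_G(\mathrm ik_\ell)/P_G(\mathrm ik_\ell)$. It holds for $\ell>M$ by (4.13). Hence $d_\ell=c_\ell Q(\mathrm ik_\ell)$.

In case (a), the function $\mathcal K^\dagger\psi_\ell$ is annihilated by $\mathcal H^\circ$. It has no pole, because the most singular term of its second derivative could not cancel. So it lies in $\mathcal R$. By (B), $\bar e_\ell\mathcal K^\dagger\psi_\ell\preceq1$ in both background orders, and the only such elements of $\mathcal R$ are those of $\mathbb F$. Furthermore,

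$$
d_\ell=\langle\mathcal K^\dagger\rangle(\mathrm ik_\ell)\,\langle\bar e_\ell\psi_\ell\rangle\ne0,
$$

by (B), (F4) and Lemma 3.

Next we use the squared-eigenfunction operator $\mathcal N$, which is standard in KP theory [18]. From

$$
[\partial^2,\psi\partial^{-1}\bar\psi]=\psi_{xx}\partial^{-1}\bar\psi-\psi\partial^{-1}\bar\psi_{xx}+2(|\psi|^2)_x
$$

and (4.1), we obtain $[\mathcal H,\mathcal N]=-u_s$. Also $\mathcal H\mathcal K_s=\mathcal K_s\mathcal H^\circ-u_s\mathcal K$. Thus $\Lambda:=\mathcal K^{-1}(\mathcal N\mathcal K-\mathcal K_s)$ commutes with $\mathcal H^\circ$ and has order $\le-1$.

In the first background order, consider the elements whose leading monomial has $(\operatorname{Re}\gamma,j)\le(0,0)$ lexicographically. They form a ring that is closed under differentiation and conjugation. It contains $\bar e_\ell\psi_\ell$ and the coefficients of $\mathcal K$, hence those of $\Lambda$. It contains no polynomial of degree one. By (F5), $\Lambda$ has coefficients depending only on $s$.

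The part of $\mathcal N\mathcal K$ of negative order is $\sum_\ell\sigma_\ell\psi_\ell\partial^{-1}\overline{\mathcal K^\dagger\psi_\ell}$. Passing to symbols gives

$$
K(z)\Lambda(z)-\sum_{\ell=1}^{2M}\frac{\sigma_\ell\bar d_\ell\,\bar e_\ell\psi_\ell}{z-\mathrm ik_\ell}\in\mathcal F[z]. \tag{4.15}
$$

In case (a), (4.10) shows that $\Lambda$ is rational, with at most simple poles at the distinct points $\mathrm ik_\ell$. Taking residues and using $d_\ell\neq0$, we get $\bar e_\ell\psi_\ell=c_\ell K(\mathrm ik_\ell)$ with $c_\ell\in\mathbb F$. In both cases, therefore, $d_\ell=c_\ell Q(\mathrm ik_\ell)$. Substitution in (4.15), together with (4.10) and $\Lambda=O(z^{-1})$, gives the formula for $\Lambda$.

Both $\mathcal N$ and $\Lambda$ are skew-adjoint. Differentiating (4.12) now gives $Q_s=\Lambda Q-Q\Lambda=0$. The monic factor $\langle K\rangle$ of $Q$ then has constant coefficients. In case (a), it follows from (B) that $c_\ell=\langle\bar e_\ell\psi_\ell\rangle/\langle K\rangle(\mathrm ik_\ell)$ is a nonzero constant. ∎

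By Lemmas 3 and 4, $Q(z)=P(-z)P(z)$ for a unique real monic $P$ with zeros in $\operatorname{Re}z>0$. Let $A$ be its tridiagonal matrix.

Replace $\rho_\ell$ by $c_\ell P(\mathrm ik_\ell)$ for $\ell\le M$. Since (4.13) gives $|c_{M+\ell}|=|c_\ell|$, we then have $\Lambda=\Omega$. In case (b), the identity $d_G^\dagger Qd_G=P_G^\dagger P_G$ shows that $|\rho_\ell|$ is unchanged and locates the zeros of $P$ as claimed.

### 4.6 Recovery of the datum

We work on $\mathbb R\times D$, where $D$ is an open rectangle in the $(y,s)$-plane on which all coefficients are analytic.

*The matrix $X$.* The components of $v(z)=P(z)(z-A)^{-1}b$ are polynomials of exact degrees $n-1,\dots,0$. Hence $K=P+rv(z)$ for a unique row vector $r$. For a function $\phi$, put $v_\phi=v(\partial)\phi$, so that $\partial v_\phi=Av_\phi+bP(\partial)\phi$.

Since $\mathcal K^\dagger\mathcal K=P(\partial)^\dagger P(\partial)$, integration by parts gives

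$$
\overline{\mathcal K\tilde\phi}\;\mathcal K\phi-\overline{P(\partial)\tilde\phi}\;P(\partial)\phi=\partial\big(v_{\tilde\phi}^\dagger Xv_\phi\big) \tag{4.16}
$$

for a unique smooth Hermitian matrix $X$. Only derivatives of order less than $n$ can occur inside the bracket, because the left side has order at most $n$ in each argument.

The values of $v_\phi$ and $P(\partial)\phi$ at a point are independent. Comparing their coefficients shows that (4.16) is equivalent to

$$
r=b^TX,\qquad X_x=\Phi_A(X). \tag{4.17}
$$

We shall use the following observation:

$$
Y_x=-YA-A^TY,\quad Yb=0\quad\Longrightarrow\quad Y=0. \tag{4.18}
$$

Indeed, successive differentiation gives $YA^jb=0$ for all $j$.

*Positivity.* Given $x_0$ and $c\in\mathbb C^n$, let $\phi_0$ solve $P(\partial)\phi_0=0$ with $v_{\phi_0}(x_0)=c$. It decays exponentially, with all derivatives, as $x\to-\infty$. Put $\phi=\chi(x+N)\phi_0$, where $\chi$ is smooth, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Integrating (4.16) gives

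$$
c^\dagger X(x_0)c\ge-\int_{-N}^{-N+1}|P(\partial)\phi|^2dx\longrightarrow0\qquad(N\to\infty).
$$

So $X\ge0$.

*Reflection.* The matrix $\hat X$ of Section 4.2 solves the same Riccati equation in $x$. By (4.9) and (4.13), it has the same row $r$. Applying (4.18) to $\hat X-X$ gives $\hat X=X$. In particular, $X\le I$.

*The other two flows.* Let $Y$ be either $X_y-\Phi_{-\mathrm iA^2}(X)$ or $X_s-\Phi_{\Omega(A)}(X)$. It is Hermitian. Since the vector fields commute, it solves the linearized equation

$$
Y_x=-YA-A^TY+YGX+XGY.
$$

By (4.18), it suffices to prove $b^TY=0$. For the $y$-flow, this follows from (4.6), (4.7) and $\mathcal H_zw=0$, where $w=K/P$.

For the $s$-flow, let $k$ be real, $B=(A-\mathrm ik)^{-1}$ and $\psi=e^{\mathrm ikx}w(\mathrm ik)$. Take $\tilde\phi=e^{\mathrm ikx}/P(\mathrm ik)$ in (4.16). This shows that $\psi\partial^{-1}\bar\psi\,\mathcal K$ has symbol

$$
w(\mathrm ik)\Big[\frac{P(z)}{z-\mathrm ik}-b^TB^\dagger Xv(z)\Big].
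$$

By the resolvent identity and (4.8), the symbol of $\psi\partial^{-1}\bar\psi\,\mathcal K-\mathcal K(\partial-\mathrm ik)^{-1}$ is

$$
\big[-rB-w(\mathrm ik)b^TB^\dagger X\big]v(z)=b^T\Phi_B(X)\,v(z).
$$

Summing over $k=k_\ell$ with weights $\sigma_\ell|\rho_\ell|^2$ and using (4.14), we get $r_s=b^T\Phi_{\Omega(A)}(X)$. Thus $X$ satisfies all three equations (4.3).

*Existence of the datum.* At a point $(0,y_0,s_0)$ with $(y_0,s_0)\in D$, we have $0\le X\le I$ and $X=I-JXJ$. Sections 4.1 and 4.2, with the origin moved to this point, extend $X$ to a global solution of (4.3) with $0\le X\le I$ and $\hat X=X$.

Set $R=I-2X(0,0,0)$. Then $(A,R)$ is a datum. Its solution agrees with the given one on $\mathbb R\times D$, and therefore everywhere, by analyticity.

*Minimality.* Consider any datum and a zero $p$ of $P$. The vector $v=v(p)$ spans the corresponding eigenspace of $A$, and $K(p)=b^TXv$. If $Rv=v$, then $Uv=0$ and $Vv=2e^{\xi(p)}v$, so $Xv\equiv0$.

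Conversely, suppose $b^TXv\equiv0$. Then $(Xv)_x=-(p+A^T)Xv$, so $b^T(A^T)^jXv=0$ for all $j$. Hence $Xv=0$, and evaluation at the origin gives $Rv=v$. Thus

$$
K(p)\equiv0\iff Rv(p)=v(p). \tag{4.19}
$$

Since our $K$ is primitive, the datum constructed above is minimal.

*Uniqueness.* Suppose that a minimal datum $(A',R')$ gives the same $L$, and enlarge $\Gamma$ to contain its frequencies. Its polynomial $K'$ solves $\mathcal H_zK'=0$. By (4.16) and (4.17),

$$
\mathcal K'^\dagger\mathcal K'=P'(-\partial)P'(\partial).
$$

Then (F4) and Lemma 2 give $K'=dK$, where $d$ is a monic divisor of $P'(-z)P'(z)$. If $d\neq1$, the symmetry (4.9) shows that $K'$ vanishes identically at a zero of $P'$. This contradicts (4.19).

Hence $K'=K$, which gives $A'=A$ and $r'=r$. Finally, (4.18) gives $X'=X$, and so $R'=R$. This completes the proof of Theorem 2. ∎

### 4.7 Necessity of the hypotheses

*Common factors.* Let $M=1$, $k_1=k$, $\varepsilon=k^2$, and

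$$
f=(x^2+1)^6,\qquad g_1=(x^2+1)^3N(\mathrm ikx),
$$

where $N$ is a monic polynomial of degree six. The short-wave equation becomes

$$
(\zeta^2-\varepsilon)(N''+2N')-12\zeta(N'+N)+18N=0,\qquad \zeta=\mathrm ikx. \tag{4.20}
$$

The coefficients of $\zeta^6,\dots,\zeta$ force

$$
\begin{aligned}
N={}&\zeta^6-12\zeta^5+(66-3\varepsilon)\zeta^4+(24\varepsilon-198)\zeta^3+(3\varepsilon^2-72\varepsilon+297)\zeta^2\\
&-\tfrac15(60\varepsilon^2-342\varepsilon+594)\zeta-\tfrac15(5\varepsilon^3-30\varepsilon^2-171\varepsilon+297).
\end{aligned}
$$

The left side of (4.20) then equals $\frac{18}5(32\varepsilon^2+72\varepsilon-297)$. It vanishes for

$$
k^2=\frac{15\sqrt3-9}{8}.
$$

Since $N$ has real coefficients, $|S_1|$ is even, so the long-wave equation also holds. We obtain a regular rational solution that satisfies every hypothesis of case (a) except (C).

This solution is not given by Theorem 1. Otherwise, as in Steps 4 and 5 of Lemma 2, it would have a primitive polynomial $K$ with coefficients in $f^{-1}\mathcal R$. By (F4), these coefficients would be $\preceq1$ in every order, hence rational in $x$. Also $K_y$ would be a solution of lower degree in $z$, so $K_y=0$.

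The local exponents at $x=\pm\mathrm i$ are $-3$ and $4$. Thus $(x^2+1)^3K(\mathrm ik)$ would yield a solution of (4.20) of degree six for every real $k\neq0$. This contradicts the quadratic condition on $\varepsilon$.

*Equal wave numbers.* Let $M=2$, $\sigma_1=-\sigma_2$, $k_1=k_2=k$ and $f=\cosh x$. The functions

$$
\psi_1=\psi_2=(\mathrm ik-\tanh x)e^{\mathrm ikx+\mathrm ik^2y}+e^{-\mathrm iy}\operatorname{sech}x
$$

solve (4.1), because the sources cancel. Conditions (B) and (C) hold. Here $K=z-\tanh x$, and $\bar e_1\psi_1$ is not an $x$-independent multiple of $K(\mathrm ik)$. So this solution is not given by Theorem 1 either.

## 5 Conclusion

Under the hypotheses of Theorem 2, a regular semi-rational solution of the nonlocal multi-component YO system is determined by its background, a real polynomial with zeros in the right half-plane, and a contraction. The spatial reflection makes the polynomial real and fixes the shape of the matrix $Z$. Regularity corresponds to the inequality $\|Z\|\le1$. The regular paired determinants of [9] form a proper subfamily, and the remaining data include unpaired waves, bound states and resonant collisions.

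Two problems remain open. One is to classify the exceptional solutions whose tau functions share a factor, of which Section 4.7 gives an example. The other is to describe the long-time behavior for arbitrary $n$ on the boundary $\|Z\|=1$.

## References

[1] N. Yajima and M. Oikawa, Formation and interaction of sonic-Langmuir solitons, Prog. Theor. Phys. 56 (1976) 1719.

[2] D. J. Benney, A general theory for interactions between short and long waves, Stud. Appl. Math. 56 (1977) 81.

[3] M. Oikawa, M. Okamura and M. Funakoshi, Two-dimensional resonant interaction between long and short waves, J. Phys. Soc. Jpn. 58 (1989) 4416.

[4] Y. Ohta, K. Maruno and M. Oikawa, Two-component analogue of two-dimensional long wave–short wave resonance interaction equations: a derivation and solutions, J. Phys. A 40 (2007) 7659.

[5] J. Chen, Y. Chen, B.-F. Feng and K. Maruno, Rational solutions to multicomponent Yajima–Oikawa systems: from two dimension to one dimension, arXiv:1411.7106.

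[6] M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear Schrödinger equation, Phys. Rev. Lett. 110 (2013) 064105.

[7] J. Yang, Physically significant nonlocal nonlinear Schrödinger equation and its soliton solutions, Phys. Rev. E 98 (2018) 042202.

[8] W. Lu, K. Tian and X. Zhu (2026), cited here as described in the introduction of [9].

[9] W. Lu, K. Tian, Y. Xu, G. Yi and X. Zhu, Higher-order semi-rational solutions of the (2+1)-dimensional nonlocal multi-component Yajima–Oikawa system, arXiv:2610.14949.

[10] B. A. Dubrovin, T. M. Malanyuk, I. M. Krichever and V. G. Makhankov, Exact solutions of the time-dependent Schrödinger equation with self-consistent potential, Sov. J. Part. Nucl. 19 (1988) 252.

[11] M. Boiti, F. Pempinelli, A. Pogrebkov and B. Prinari, Bäcklund and Darboux transformations for the nonstationary Schrödinger equation, arXiv:math-ph/9902019.

[12] A. L. Sakhnovich, Matrix Kadomtsev–Petviashvili equation: matrix identities and explicit non-singular solutions, J. Phys. A 36 (2003) 5023.

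[13] C. Lester, A. Gelash, D. Zakharov and V. Zakharov, Lump chains in the KP-I equation, arXiv:2102.07038.

[14] Yu. A. Stepanyants, D. V. Zakharov and V. E. Zakharov, Lump interactions with plane solitons, arXiv:2108.06071.

[15] I. Krichever, Integrable linear equations and the Riemann–Schottky problem, arXiv:math/0504192.

[16] J. C. Willems, Least squares stationary optimal control and the algebraic Riccati equation, IEEE Trans. Automat. Control 16 (1971) 621; J. C. Willems and H. L. Trentelman, On quadratic differential forms, SIAM J. Control Optim. 36 (1998) 1703.

[17] H. S. Wall, Polynomials whose zeros have negative real parts, Amer. Math. Monthly 52 (1945) 308; H. R. Schwarz, Ein Verfahren zur Stabilitätsfrage bei Matrizen-Eigenwertproblemen, Z. Angew. Math. Phys. 7 (1956) 473.

[18] W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I: constrained KP flows, Physica A 195 (1993) 533; I. Krichever, Linear operators with self-consistent coefficients and rational reductions of KP hierarchy, Physica D 87 (1995) 14.
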